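\documentclass[11pt,a4paper]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Samuel}{S}
\DeclareMathOperator{\Mean}{M}
\DeclareMathOperator{\RUEB}{RUEB}
\DeclareMathOperator{\RUCB}{RUCB}
\DeclareMathOperator{\UMF}{UMF}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\lacts}{\curvearrowright}

\title[Amenability of actions via means]{Amenability of actions of topological groups via equivariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

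\begin{abstract}
We give a short, self-contained proof of the theorem of Alekseev, Ando, Schneider and Thom that a topological group acts amenably on the completion of any precompact quotient by an amenable subgroup. The point is that arbitrary means may replace uniform measures in the definition of an amenable action. Their results on metrizable universal minimal flows and on passing to subgroups follow from the same observation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Amenability of a topological group $G$ has an exact and an approximate formulation. The first asks for a left-invariant mean on the space $\RUCB(G)$ of bounded right-uniformly continuous functions. The second asks for finitely supported probability measures that are almost invariant in the UEB topology. The two are equivalent by work of Day~\cite{Day} for discrete groups and of Schneider--Thom~\cite[Theorem~3.2]{ST} in general.

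Alekseev, Ando, Schneider and Thom~\cite{AAST} extended the approximate formulation to actions on compact spaces, and called a group \emph{exact} if it acts amenably on a non-empty compact space. Our subject is their theorem~\cite[Theorem~6.1]{AAST}: \emph{if $H$ is an amenable subgroup of a topological group $G$ and $G/H$ is precompact, then the action of $G$ on the completion $\widehat{G/H}$ is amenable.}

The proof in~\cite{AAST}, which is the only earlier one we know of, takes an almost invariant measure on $H$ from~\cite{ST}. It therefore has to determine beforehand under which elements of $H$ this measure should be almost invariant. That is done with four nested identity neighborhoods and a matching between finitely many coset representatives. The translates of the measure are then glued by a uniformly continuous partition of unity on $G/H$.

We postpone all approximation until the subgroup has disappeared from the problem. If $m$ is an invariant mean of $H$, then $tH \mapsto tm$ is uniformly continuous and exactly equivariant, so it extends to a continuous equivariant map from $\widehat{G/H}$ to the space of means (see Section~\ref{sec:main}). Every action admitting such a map is amenable (see Section~\ref{sec:criterion}). The proof of this criterion uses an ordinary partition of unity and the separation of two convex sets in finite dimension. No identity neighborhoods or coset representatives have to be chosen, and the theorem of Schneider--Thom comes out as the case $H=G$ instead of being assumed.

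The main application in~\cite{AAST} is that a Polish group acts amenably on its universal minimal flow whenever that flow is metrizable. It is deduced there from the structure theorem of Ben Yaacov--Melleray--Tsankov~\cite{BMT}, which builds on~\cite{MNT} and identifies the flow with some $\widehat{G/H}$. Our criterion applies to the flow directly, so that neither a comeager orbit nor a subgroup has to be found (see Section~\ref{sec:umf}). All that is needed from~\cite{BMT} is an elementary fact about convergent sequences, which we prove. In the last section we recover the results of~\cite{AAST} on amenably embedded and well-placed subgroups, and answer~\cite[Question~7.7(1)]{AAST}. The comparison with Anantharaman-Delaroche's definition in~\cite[\S4]{AAST} is neither used nor reproved here.

Several ingredients are borrowed. Passing from means to measures by separation is Day's idea; for topological groups see~\cite{ST} and also~\cite{Rosendal}. Our reduction to finite dimension is the usual proof of the minimax theorem, cf.~\cite{Fan}. The double sum that ends the proof of Theorem~\ref{theorem:criterion} is taken from the proof of~\cite[Theorem~6.1]{AAST}. Averaging over cosets with an invariant mean is classical, see~\cite{Greenleaf}. What we add is the criterion itself and the resulting shortcuts.

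\section{Means and the UEB topology}\label{sec:preliminaries}

This section fixes notation, mostly following~\cite{AAST}; a general reference is~\cite{Pachl}. Topological groups and compact spaces are Hausdorff, and functions are real-valued.

Let $G$ be a topological group with neutral element $e$, and write $\lambda_{g}(t) \defeq gt$ for $g,t \in G$. For a non-empty bounded set $B \subseteq \ell^{\infty}(G)$, put
\[
  \omega_{B}(u) \, \defeq \, \sup\nolimits_{f \in B} \Vert f \circ \lambda_{u} - f \Vert_{\infty} \qquad (u \in G).
\]
We write $B \in \RUEB(G)$ if $\omega_{B}(u) \to 0$ as $u \to e$. Thus $f \in \RUCB(G)$ if and only if $\{ f \} \in \RUEB(G)$. The group acts linearly on $\RUCB(G)^{\ast}$ by $(gm)(f) \defeq m(f \circ \lambda_{g})$. The \emph{UEB topology} and the \emph{UEB uniformity} on this space are given by the seminorms
\[
  p_{B}(m) \, \defeq \, \sup\nolimits_{f \in B} \vert m(f) \vert \qquad (B \in \RUEB(G)).
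\]
Let $\Mean(G)$ be the set of \emph{means}, that is, of positive unital linear forms on $\RUCB(G)$. It contains the convex hull $\Delta(G)$ of the point evaluations $\delta_{t}$ $(t \in G)$, and the UEB closure $\Mean_{u}(G)$ of $\Delta(G)$, whose elements are the \emph{uniform measures}. We stress that $\Mean(G)$ carries the UEB uniformity unless the weak-$\ast$ topology is named explicitly.

\begin{remark}\label{remark:basic} We will use four immediate consequences of the definitions.
\begin{itemize}
  \item[$(1)$] For all $m \in \Mean(G)$ and $u \in G$, we have $p_{B}(um-m) \leq \omega_{B}(u)$.
  \item[$(2)$] Each $g \in G$ acts continuously on $\Mean(G)$, since $p_{B}(gm) = p_{B \circ \lambda_{g}}(m)$ and $\omega_{B \circ \lambda_{g}}(u) = \omega_{B}(gug^{-1})$.
  \item[$(3)$] $\Mean(G)$ is Hausdorff and complete. Indeed, a Cauchy net converges at each $f \in \RUCB(G)$ and the limit is a mean. Being uniformly Cauchy on each $B \in \RUEB(G)$, the net converges uniformly there.
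  \item[$(4)$] Every $B \in \RUEB(G)$ lies in a member of $\RUEB(G)$ that is convex, symmetric, and compact for pointwise convergence. The pointwise closed convex hull of $B \cup (-B)$ will do: it has the same norm bound and the same function $\omega$ as $B$, and it is compact by Tychonoff's theorem.
\end{itemize}
\end{remark}

\section{Amenability of actions in terms of means}\label{sec:criterion}

Let $E \subseteq G$ be finite, $B \in \RUEB(G)$ and $\eps > 0$. We call a map $\sigma$ from a $G$-set $X$ to $\Mean(G)$ \emph{$(E,B,\eps)$-equivariant} if
\[
  \forall g \in E \ \forall x \in X \colon \qquad p_{B}(g\sigma(x) - \sigma(gx)) \, \leq \, \eps .
\]
As the triples $(E,B,\eps)$ form a directed set, the definition by nets in~\cite{AAST} reads as follows.

\begin{definition}[{\cite[Definition~3.2]{AAST}}]\label{definition:amenable}
A continuous action of $G$ on a compact space $X$ is \emph{amenable} if, for every triple $(E,B,\eps)$, there is a continuous $(E,B,\eps)$-equivariant map $X \to \Mean_{u}(G)$.
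\end{definition}

We want to replace $\Mean_{u}(G)$ by $\Mean(G)$, and first treat finitely many means.

\begin{lemma}\label{lemma:separation}
Let $B \in \RUEB(G)$ be convex, symmetric and pointwise compact, let $R \subseteq G \times \{ 1,\ldots,n \}^{2}$ be finite and non-empty, and let $r > 0$. If the system
\[
  p_{B}(gm_{i} - m_{j}) \, < \, r \qquad ((g,i,j) \in R)
\]
has a solution $(m_{1},\ldots,m_{n})$ in $\Mean(G)^{n}$, then it has one in $\Delta(G)^{n}$.
\end{lemma}

\begin{proof}
Let $D$ be the convex hull of the functions
\begin{equation}\label{eq:generators}
  G^{n} \, \longrightarrow \, \R, \quad t \, \longmapsto \, f(gt_{i}) - f(t_{j}) \qquad ((g,i,j) \in R, \ f \in B).
\end{equation}
As the convex hull of finitely many pointwise compact convex sets, $D$ is pointwise compact. Every $F \in D$ can be written as $F(t) = \sum_{k} F_{k}(t_{k})$ with $F_{k} \in \RUCB(G)$ and $\sum_{k} m_{k}(F_{k}) < r$: this holds for~\eqref{eq:generators} by assumption, and it passes to convex combinations. Hence
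\[
  \inf F \, = \, \sum\nolimits_{k} \inf F_{k} \, \leq \, \sum\nolimits_{k} m_{k}(F_{k}) \, < \, r .
\]
By compactness, there is a finite set $S \subseteq G^{n}$ with $\min_{S} F < r$ for all $F \in D$. So the compact convex set $D\vert_{S} \subseteq \R^{S}$ is disjoint from $Q \defeq [r,\infty)^{S}$, and some $w \in \R^{S} \setminus \{ 0 \}$ satisfies
\[
  \max\nolimits_{F \in D} \langle w, F\vert_{S} \rangle \, < \, \inf\nolimits_{q \in Q} \langle w,q \rangle .
\]
As the infimum is finite, $w \geq 0$. Scale $w$ to have sum $1$, so that the infimum equals $r$, and put $\mu_{k} \defeq \sum_{t \in S} w(t)\delta_{t_{k}} \in \Delta(G)$. For $F$ as in~\eqref{eq:generators}, we have $\langle w,F\vert_{S} \rangle = (g\mu_{i} - \mu_{j})(f)$. Since $B = -B$, the tuple $(\mu_{1},\ldots,\mu_{n})$ solves the system.
\end{proof}

\begin{theorem}\label{theorem:criterion}
A continuous action of a topological group $G$ on a compact space $X$ is amenable if and only if, for every triple $(E,B,\eps)$, there is a continuous $(E,B,\eps)$-equivariant map $\sigma \colon X \to \Mean(G)$. In particular, it is amenable if there is a continuous equivariant map $X \to \Mean(G)$.
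\end{theorem}

\begin{proof}
Only sufficiency needs proof. Fix $(E,B,\eps)$. We may assume that $X \neq \emptyset$, that $e \in E$ and, by Remark~\ref{remark:basic}(4), that $B$ is as in Lemma~\ref{lemma:separation}. Take $\sigma$ as in the statement. The open sets
\[
  O_{y} \, \defeq \, \{ x \in X \mid \forall g \in E \colon \, p_{B}(g\sigma(x) - g\sigma(y)) < \eps \} \qquad (y \in X)
\]
cover $X$. Choose a continuous partition of unity $\psi_{1},\ldots,\psi_{n}$ on $X$ with $\psi_{i}$ supported in some $O_{y_{i}}$, and put $m_{i} \defeq \sigma(y_{i})$. Let $R$ consist of all $(g,i,j)$ such that $g \in E$ and $\psi_{i}(x)\psi_{j}(gx) > 0$ for some $x \in X$. Passing from $gm_{i}$ to $m_{j}$ through $g\sigma(x)$ and $\sigma(gx)$, we get
\[
  p_{B}(gm_{i} - m_{j}) \, < \, 3\eps \qquad ((g,i,j) \in R).
\]
By Lemma~\ref{lemma:separation}, the same inequalities hold for some $\mu_{1},\ldots,\mu_{n} \in \Delta(G)$. The map $\varphi \colon X \to \Delta(G)$, $x \mapsto \sum_{i} \psi_{i}(x)\mu_{i}$ is continuous. For $g \in E$ and $x \in X$,
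\[
  g\varphi(x) - \varphi(gx) \, = \, \sum\nolimits_{i,j} \psi_{i}(x)\psi_{j}(gx) \, (g\mu_{i} - \mu_{j})
\]
is a convex combination of terms with $(g,i,j) \in R$. Therefore $\varphi$ is $(E,B,3\eps)$-equivariant.
\end{proof}

\section{Exactness of groups with a co-precompact amenable subgroup}\label{sec:main}

Let $H$ be a subgroup of a topological group $G$. The \emph{right uniformity} on $G/H$ has as a base the sets $\{ (uz,z) \mid u \in U, \, z \in G/H \}$, where $U$ ranges over the identity neighborhoods of $G$. When it is precompact, left translation extends to a continuous action of $G$ on the compact Hausdorff completion $\widehat{G/H}$. Recall the universal property of the latter~\cite[II, \S3.7]{Bourbaki}: every uniformly continuous map from $G/H$ to a complete Hausdorff uniform space factors through a uniformly continuous map on $\widehat{G/H}$.

\begin{theorem}[{\cite[Theorem~6.1]{AAST}}]\label{theorem:main}
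If $H$ is an amenable topological subgroup of a topological group $G$ and $G/H$ is precompact, then the action $G \lacts \widehat{G/H}$ is amenable.
\end{theorem}

\begin{proof}
Let $m_{H}$ be a left-invariant mean on $\RUCB(H)$. Then $m(f) \defeq m_{H}(f\vert_{H})$ defines an $H$-fixed point of $\Mean(G)$. So the map
\[
  G/H \, \longrightarrow \, \Mean(G), \quad tH \, \longmapsto \, tm
\]
is well defined and equivariant. It is uniformly continuous, because $p_{B}(utm - tm) \leq \omega_{B}(u)$ for all $u,t \in G$ and $B \in \RUEB(G)$. As $\Mean(G)$ is complete and Hausdorff, it induces a continuous map $\widehat{G/H} \to \Mean(G)$, which is equivariant by density and Remark~\ref{remark:basic}(2). Now apply Theorem~\ref{theorem:criterion}.
\end{proof}

\begin{remark}
The proof only uses that $H$ fixes a point of $\Mean(G)$. In locally compact groups, this is the relative amenability of Caprace--Monod~\cite{CM}. The condition is also necessary: evaluate the maps of Definition~\ref{definition:amenable} at the coset $H$ and take a weak-$\ast$ cluster point. Thus, for precompact $G/H$, the action $G \lacts \widehat{G/H}$ is amenable if and only if $\RUCB(G)$ has an $H$-invariant mean.
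\end{remark}

\section{Exactness of groups with metrizable UMF}\label{sec:umf}

The \emph{Samuel compactification} $\Samuel(G)$ is the weak-$\ast$ closure of $\{ \delta_{t} \mid t \in G \}$ in $\Mean(G)$. In the weak-$\ast$ topology, it is a compact space on which $G$ acts continuously. Hence the universal minimal flow $\UMF(G)$ admits an equivariant weak-$\ast$ continuous map to $\Samuel(G)$. To use Theorem~\ref{theorem:criterion}, we need UEB continuity instead. The next lemma, and the idea of separating even from odd terms, come from~\cite[\S2]{BMT}, where metric spaces are treated.

\begin{lemma}[Ben Yaacov--Melleray--Tsankov]\label{lemma:sequences}
If a sequence $(m_{k})$ in $\Samuel(G)$ converges to $m$ in the weak-$\ast$ topology, then it does so in the UEB topology.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, we find $B \in \RUEB(G)$, $\eps > 0$ and $f_{k} \in B$ with $\vert m_{k}(f_{k}) - m(f_{k}) \vert > 2\eps$ for all $k$. Using weak-$\ast$ convergence, thin out the sequence so that also $\vert m_{k}(f_{j}) - m(f_{j}) \vert < \eps$ whenever $j < k$. These strict inequalities place $m_{k}$ in the weak-$\ast$ closure of $\{ \delta_{t} \mid t \in A_{k} \}$, where
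\[
  A_{k} \, \defeq \, \{ t \in G \mid \vert f_{k}(t) - m(f_{k}) \vert > 2\eps , \ \forall j < k \colon \, \vert f_{j}(t) - m(f_{j}) \vert < \eps \} .
\]
Consider the bounded pseudo-metric $d(s,t) \defeq p_{B}(\delta_{s} - \delta_{t})$ on $G$. For $j<k$, the function $f_{j}$ shows that $d(A_{j},A_{k}) \geq \eps$. Let $F(t)$ be the $d$-distance from $t$ to $\bigcup_{k} A_{2k}$. Then $F \in \RUCB(G)$, since $\vert F(ut) - F(t) \vert \leq \omega_{B}(u)$. But $m_{k}(F) = 0$ for even $k$ and $m_{k}(F) \geq \eps$ for odd $k$, contradicting weak-$\ast$ convergence.
\end{proof}

For Polish groups, the following is~\cite[Corollary~6.2]{AAST}.

\begin{theorem}\label{theorem:umf}
A topological group with metrizable universal minimal flow acts amenably on that flow.
\end{theorem}

\begin{proof}
Let $\sigma \colon \UMF(G) \to \Samuel(G)$ be equivariant and weak-$\ast$ continuous. By Lemma~\ref{lemma:sequences}, it is sequentially continuous for the UEB topology. As its domain is metrizable, it is UEB continuous, and Theorem~\ref{theorem:criterion} applies.
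\end{proof}

\section{Further applications}\label{sec:applications}

Means are easy to transport between groups. Let $G$ and $H$ be topological groups, and let $\nu \colon G \to \Mean(H)$ be right-uniformly continuous. Put $(Tf)(t) \defeq \nu(t)(f)$ for $f \in \RUCB(H)$ and $t \in G$. For every $B \in \RUEB(H)$,
\[
  \omega_{TB}(u) \, = \, \sup\nolimits_{t \in G} p_{B}(\nu(ut) - \nu(t)) \, \longrightarrow \, 0 \quad (u \to e),
\]
so that $TB \in \RUEB(G)$. Since $T$ is linear, positive and unital, we get a map $\bar{\nu} \colon \Mean(G) \to \Mean(H)$, $m \mapsto m \circ T$. It is continuous, because
\begin{equation}\label{eq:transport}
  p_{B}(\bar{\nu}(m) - \bar{\nu}(m')) \, = \, p_{TB}(m-m') \qquad (m,m' \in \Mean(G)).
\end{equation}

\subsection{Amenably embedded and well-placed subgroups}

Following~\cite[\S5]{AAST}, where the first notion is attributed to Monod, a subgroup $H \leq G$ is \emph{amenably embedded} if it acts amenably on the weak-$\ast$ compact space $\Samuel(G)$. It is \emph{well-placed} if there is an $H$-equivariant right-uniformly continuous map $G \to \Mean_{u}(H)$. The argument below is the one given in~\cite{AAST} for the well-placed case, with an error term that lets it cover both.

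\begin{theorem}[{\cite[Theorems~5.3 and~5.5]{AAST}}]
Let $H \leq G$ be amenably embedded or well-placed. Then every amenable action of $G$ on a compact space $X$ restricts to an amenable action of $H$.
\end{theorem}

\begin{proof}
Fix a triple $(E,B,\eps)$ for $H$. In both cases there is a right-uniformly continuous $(E,B,\eps)$-equivariant map $\nu \colon G \to \Mean(H)$. In the first case, compose $t \mapsto \delta_{t}$ with a map on $\Samuel(G)$ from Definition~\ref{definition:amenable}, which is uniformly continuous by compactness. For $h \in E$ and $f \in B$ we then have $\Vert T(f \circ \lambda_{h}) - (Tf) \circ \lambda_{h} \Vert_{\infty} \leq \eps$, and so
\[
  p_{B}(h\bar{\nu}(m) - \bar{\nu}(hm)) \, \leq \, \eps \qquad (h \in E, \ m \in \Mean(G)).
\]
Now choose a continuous $(E,TB,\eps)$-equivariant map $\sigma \colon X \to \Mean(G)$. By~\eqref{eq:transport}, the map $\bar{\nu} \circ \sigma$ is continuous and $(E,B,2\eps)$-equivariant. Theorem~\ref{theorem:criterion} finishes the proof.
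\end{proof}

\subsection{Extensions with amenable kernel}

As compact subgroups are closed and amenable, our last statement answers~\cite[Question~7.7(1)]{AAST} in the affirmative.

\begin{proposition}
Let $N$ be a closed amenable normal subgroup of a topological group $G$. Every amenable action of $G/N$ on a compact space $X$ is amenable as an action of $G$. In particular, $G$ is exact if $G/N$ is.
\end{proposition}

\begin{proof}
As in the proof of Theorem~\ref{theorem:main}, an invariant mean of $N$ gives a $G$-equivariant right-uniformly continuous map $\nu \colon G/N \to \Mean(G)$. The associated continuous map $\bar{\nu} \colon \Mean(G/N) \to \Mean(G)$ is $G$-equivariant as well. Given a triple $(E,B,\eps)$ for $G$, choose a continuous $(EN/N,TB,\eps)$-equivariant map $\sigma \colon X \to \Mean(G/N)$. Then $\bar{\nu} \circ \sigma$ is $(E,B,\eps)$-equivariant by~\eqref{eq:transport}, and Theorem~\ref{theorem:criterion} applies.
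\end{proof}

\end{document}
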